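\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\title{CHIPS, antichains and combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a CHIPS transfer theorem for all families of patterns closed under joins, and use it to separate the antichain tree property from the comb tree property. In particular, NATP implies neither New Kim's Lemma nor the equality of Kim-forking and Kim-dividing over models. We also show that the bizarre tree property is the conjunction of TP2 and SOP1.
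\end{abstract}

\maketitle

\section{Introduction}

Three classes of theories have been proposed as a common generalization of NTP2 and NSOP1. They are obtained by forbidding the antichain tree property (ATP), the comb tree property (CTP) or the bizarre tree property (BTP). We show that these classes are pairwise different. Our central example is a valued field:

\begin{thm}\label{main}
Let $(K,v)$ be a henselian, non-trivially valued field whose residue field $k$ is PAC of characteristic $0$.
\begin{enumerate}
\item If $k$ is $\omega$-free, then $(K,v)$ has CTP but does not have ATP.
\item In general, the following are equivalent: $k$ is bounded; $(K,v)$ is NTP2; $(K,v)$ is NBTP; $(K,v)$ satisfies New Kim's Lemma; $(K,v)$ is NCTP.
\end{enumerate}
\end{thm}

The definitions are in Section~\ref{sec-back}. Part (1) applies for instance to $\mathbb Q^{\mathrm{tr}}(\sqrt{-1})((t))$, where $\mathbb Q^{\mathrm{tr}}$ is the field of totally real numbers. Since $\omega$-free PAC fields are NSOP1, it also shows that NBTP, NCTP and New Kim's Lemma have no Ax--Kochen--Ershov principle.

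The same mechanism gives a second example, in which the most basic part of the theory of Kim-independence fails:

\begin{thm}\label{kim}
There is an $\omega$-categorical NATP theory in which some formula Kim-forks over a model but does not Kim-divide over it.
\end{thm}

Together with a short argument about BTP (Proposition~\ref{btp}), we obtain the following inclusions, where NKL is the class of theories satisfying New Kim's Lemma:
\[
\mathrm{NTP2}\cup\mathrm{NSOP1}\;=\;\mathrm{NBTP}\;\subsetneq\;\mathrm{NKL}\;\subseteq\;\mathrm{NCTP}\;\subsetneq\;\mathrm{NATP}.
\]
We do not decide whether the middle inclusion is strict.

In both examples, ATP is ruled out by one transfer principle. For valued fields it reads as follows:

\begin{thm}\label{transfer}
Let $(K,v)$ be henselian with residue field $k$ of characteristic $0$, and let $\cF$ be a family of patterns closed under joins. Then $(K,v)$ has $\cF$ iff $k$ has $\cF$.
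\end{thm}

\subsection{Earlier transfer theorems and tree properties}

Chernikov \cite{Che} proved that a henselian valued field of residue characteristic $0$ with NTP2 residue field is NTP2. Chernikov and Hils \cite{CH} then found a general method, which Jahnke and Simon \cite{JS} adapted to NIP and reduced to two conditions:
\begin{itemize}
\item[(Im)] types of immediate extensions are implied by instances of tame formulas;
\item[(SE)] the residue field and the value group are stably embedded.
\end{itemize}
Boissonneau \cite{Boi} named this pair of conditions CHIPS and carried the method over to NIP$_n$. He put forward the view that the method does not depend much on the dividing line. That view is our starting point, although our proofs use no result of \cite{Boi}. We give a single CHIPS theorem for a large class of dividing lines, and we show that CTP escapes it.

ATP was introduced by Ahn and Kim \cite{AK}. Ahn, Kim and Lee \cite{AKL} proved NATP transfer in residue characteristic $0$. So the cases TP2 and ATP of Theorem~\ref{transfer} are known, and the new half of Theorem~\ref{main}(1) is the presence of CTP. The general form of Theorem~\ref{transfer} is new, as is the abstract version that we need for Theorem~\ref{kim}. For further preservation results on NATP see \cite{AKLL,Chini}, and for a recent transfer theorem of a finite combinatorial kind see \cite{CJ}.

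CTP first appeared, under another name, in Mutchnik's proof that SOP1 equals SOP2 \cite{Mut}. Hanson \cite{Han} characterized it by a failure of Kim's lemma. BTP and New Kim's Lemma are due to Kruckman and Ramsey \cite{KR}. To our knowledge, no two of ATP, CTP and BTP were known to differ.

We recall these notions and deal with BTP in Section~\ref{sec-back}. Section~\ref{sec-transfer} contains the transfer theorem. Theorem~\ref{main} is proved in Section~\ref{sec-fields} and Theorem~\ref{kim} in Section~\ref{sec-kim}.

\subsection{Heuristic}

This subsection is only motivation. Take finitely many formulas $\phi(x;a)$, $a\in A$, in a henselian field of residue characteristic $0$. Each of them only sees the leading terms of $x-c$ for a few centres $c$. Once we know which centre is closest to $x$, all that matters about $x$ is a point of the residue field and a point of the value group. So the family can be read in polynomially many charts, each of which is a family of formulas of the residue field.

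An antichain pattern can be repeated side by side. This produces exponentially many consistent sets, so one chart has to see a full copy of the pattern. A comb pattern cannot be repeated in this way, and every comb may use its own chart, chosen according to its spine.

To take advantage of this, attach to each node $\sigma$ of a tree a value $e_\sigma$, all of them distinct, and consider the condition
\[
\sigma\not\leq x_1\quad\text{and}\quad f(x_1\sqcap\sigma,\,x_2)=e_\sigma,
\]
where $\sqcap$ is the meet and $f$ is a generic function. Two comparable nodes have the same meet with $x_1$, so they ask $f$ for two different values at one point. The teeth of a comb have different meets with its spine, so their demands are independent. A valuation supplies the tree, and an unbounded PAC residue field supplies $f$.

\subsection{Notations}

Theories are complete and may have several sorts, and we work in monster models. Variables and parameters may be tuples. A valued field has three sorts: the field $K$, the residue field $k$, and the value group $\Gamma$ with $\infty$. The residue map is $\res$.

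For finite sequences, $\unlhd$ means initial segment, $\lhd$ proper initial segment, $|\sigma|$ is the length, and juxtaposition is concatenation. Meets in trees are written $\sqcap$.

A field is \emph{PAC} if every absolutely irreducible variety over it has a rational point. It is \emph{bounded} if it has finitely many extensions of each degree. It is \emph{$\omega$-free} if it has a countable elementary subfield whose absolute Galois group is free profinite of rank $\aleph_0$. The field $\mathbb Q^{\mathrm{tr}}(\sqrt{-1})$ is $\omega$-free and PAC, see \cite{Jar}.

\section{A quick tour of tree properties}\label{sec-back}

\subsection{Patterns}

An antichain $X\subseteq2^{<\omega}$ is a \emph{right-comb} if, whenever some element of $X$ extends $\nu1$, at most one element of $X$ extends $\nu0$. We use only the following consequence. If $X$ is a finite right-comb and $\tau$ is its lexicographically last element, then the meets $\sigma\sqcap\tau$, for $\sigma\in X\setminus\{\tau\}$, are pairwise distinct.

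A sequence of non-empty nodes of $\omega^{<\omega}$ is \emph{left-leaning} if each term $\eta i$ is followed by a node $\lambda$ with $\eta j\lhd\lambda$ for some $j\leq i$. It is \emph{right-veering} if each term $\eta i$ is followed by a node $\rho$ with $\eta j\unlhd\rho$ for some $j>i$.

\begin{dfn}
A theory has one of the properties below if there are a formula $\phi(x;y)$ and parameters, indexed as shown, whose instances behave as shown. Here $l<\omega$ is fixed.
\begin{center}
\begin{tabular}{llll}
 & indices & consistent & inconsistent\\\hline
TP2 & $\omega\times\omega$ & graphs of functions & pairs in one row\\
SOP2 & $2^{<\omega}$ & chains & incomparable pairs\\
ATP & $2^{<\omega}$ & antichains & comparable pairs\\
CTP & $2^{<\omega}$ & right-combs & chains of size $l$\\
BTP & $\omega^{<\omega}\setminus\{\emptyset\}$ & left-leaning sequences & $l$ terms of a right-veering sequence
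\end{tabular}
\end{center}
\end{dfn}

It is standard that using pairs in TP2 loses no generality, see \cite{Che}. Clearly ATP implies CTP. By \cite{Mut}, a theory has SOP1 iff it has SOP2, so we do not recall the definition of SOP1.

\begin{dfn}
A \emph{pattern} is a triple $\Pi=(V,\cC,\cI)$, where $V$ is a finite set, $\cC$ and $\cI$ are families of non-empty subsets of $V$, and $\cC\neq\emptyset$. A formula $\phi(x;y)$ \emph{exhibits} $\Pi$ if there are $(a_u)_{u\in V}$ such that $\{\phi(x;a_u):u\in X\}$ is consistent for $X\in\cC$ and inconsistent for $X\in\cI$. A theory \emph{has} a family $\cF$ of patterns if a single formula exhibits all members of $\cF$.

The \emph{join} $\Pi^m$ is the pattern on $V\times m$ whose consistent sets are the sets $\bigcup_{j<m}X_j\times\{j\}$ with all $X_j\in\cC$, and whose inconsistent sets are the sets $X\times\{j\}$ with $X\in\cI$. We call $\cF$ \emph{closed under joins} if every formula exhibiting all of $\cF$ also exhibits $\Pi^m$, for all $\Pi\in\cF$ and $m\geq1$.
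\end{dfn}

By compactness, each property in the table is given by the family of its finite parts. The family for TP2 is closed under joins, because arrays can be stacked. So is the family for ATP, because copies of a finite tree can be placed above pairwise incomparable nodes. Another example is the family of all finite $l$-uniform hypergraphs, with cliques consistent and non-edges inconsistent.

\subsection{Questions on Kim's lemma}

Let $M$ be a model and $q$ a global $M$-invariant type extending $\tp(b/M)$. A formula $\phi(x;b)$ \emph{divides along $q$} if $\{\phi(x;b_i):i<\omega\}$ is inconsistent for a Morley sequence $(b_i)$ of $q$ over $M$. It \emph{Kim-divides} over $M$ if it divides along some such $q$. It \emph{Kim-forks} over $M$ if it implies a finite disjunction of formulas that Kim-divide over $M$ \cite{KaR}.

The type $q$ is \emph{Kim-strict} if $\tp(B/Mb')$ does not Kim-fork over $M$ whenever $b'\models q|MB$. A theory satisfies \emph{New Kim's Lemma} if every formula $\phi(x;b)$ that Kim-divides over a model $M$ divides along every Kim-strict $M$-invariant extension of $\tp(b/M)$.

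\begin{fact}\label{known}\leavevmode
\begin{enumerate}
\item ATP implies SOP1 \cite{AK}.
\item BTP implies both TP2 and SOP1, and NBTP theories satisfy New Kim's Lemma. The theory $\mathrm{DLO}_p$ of parametrized dense linear orders has TP2 and the strict order property, and satisfies New Kim's Lemma \cite{KR}.
\item If a theory has CTP, then some formula $\phi(x;b)$ Kim-divides over a model $M$ but does not divide along some $M$-heir-coheir extending $\tp(b/M)$ \cite{Han}.
\item PAC fields of characteristic $0$ are simple if they are bounded \cite{CP}, and NSOP1 if they are $\omega$-free \cite{CR}.
\end{enumerate}
\end{fact}

In (3), an \emph{heir-coheir} is a coheir $q$ such that $\tp(B/Mb')$ is finitely satisfiable in $M$ whenever $b'\models q|MB$. Such a type is Kim-strict. Hence New Kim's Lemma implies NCTP.

\begin{qst}[\cite{KR}, see also \cite{Han}]\label{q1}
Do NATP, NCTP and NBTP coincide? Is one of them equivalent to New Kim's Lemma?
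\end{qst}

Kim-forking equals Kim-dividing over models in NCTP theories \cite{Han,KL}. Kim and Lee \cite{KL} developed part of this theory under NATP, leaving the following open.

\begin{qst}\label{q2}
In an NATP theory, does Kim-forking equal Kim-dividing over models? Does every type over a model have an invariant extension that witnesses all instances of Kim-dividing?
\end{qst}

We will answer both parts of Question~\ref{q2} negatively. The part of Question~\ref{q1} about BTP can be settled at once.

\begin{prop}\label{btp}
A theory has BTP iff it has both TP2 and SOP1. In particular $\mathrm{DLO}_p$ has BTP, although it satisfies New Kim's Lemma and is NCTP.
\end{prop}

\begin{proof}
One direction is Fact~\ref{known}(2). For the other, let $\chi(x_1;y_1)$ and $(c_s)_{s\in2^{<\omega}}$ witness SOP2, and let $\psi(x_2;y_2)$ and $(d_{h,i})$ witness TP2, with $x_1$ and $x_2$ disjoint. We show that $\chi\wedge\psi$ has BTP with $l=2$. By compactness it is enough to treat the non-empty nodes of $n^{\leq n}$, for each $n$.

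Define binary sequences recursively by
\[
s(\emptyset)=\emptyset,\qquad t(\eta i)=s(\eta)0^{n-i},\qquad s(\eta i)=t(\eta i)1,
\]
and attach to $\eta i$ the parameter $(c_{t(\eta i)},d_{|\eta|,i})$. If $\eta j\lhd\lambda$, then $t(\lambda)$ extends $s(\eta)0^{n-j}1$. So $t(\lambda)$ extends $t(\eta i)$ when $j\leq i$, and is incomparable with $t(\eta i)$ when $j>i$.

Along a left-leaning sequence, the nodes $t(\lambda)$ therefore form a chain, and the rows used in the array are distinct. The instances are thus consistent.

Let $\eta i$ be a term of a right-veering sequence. By induction, every later term $\rho$ extends $\eta j$ for some $j>i$. If $\rho=\eta j$, the two instances of $\psi$ are inconsistent. Otherwise the two instances of $\chi$ are inconsistent.

The last assertion follows from Fact~\ref{known}, as the strict order property implies SOP1.
\end{proof}

\section{Pattern transfer}\label{sec-transfer}

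\subsection{Covers and joins}

The following notion makes the charts of the heuristic precise.

\begin{dfn}\label{cover}
A theory $T$ is \emph{covered} by a theory $T'$ if, for every formula $\phi(x;y)$ of $T$, there are a formula $\psi(z;w)$ of $T'$ and $C<\omega$ with the following property. For every finite set $A$ of $y$-tuples with $|A|\geq2$, there is a set $F$ of at most $|A|^C$ maps from $A$ to $w$-tuples such that, for all non-empty $Y\subseteq A$,
\[
\{\phi(x;a):a\in Y\}\text{ is consistent}\iff\{\psi(z;e(a)):a\in Y\}\text{ is consistent for some }e\in F.
\]
\end{dfn}

Being covered is transitive, and it passes from $T$ to its reducts. Our theories $T'$ have an infinite sort, so finitely many formulas can be coded in one by means of extra parameters. We may therefore let $\psi$ vary with $a$ and $e$, provided it stays in a finite set that depends only on $\phi$.

The next lemma plays the part that the array extension lemmas play in \cite{CH,JS,Boi}.

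\begin{lem}\label{count}
Suppose that $T$ is covered by $T'$ and that $\cF$ is closed under joins. If $T$ has $\cF$, then so does $T'$.
\end{lem}

\begin{proof}
Let $\phi$ exhibit all of $\cF$, and take $\psi$ and $C$ from Definition~\ref{cover}. Let $\Pi=(V,\cC,\cI)\in\cF$ and $s=|\cC|$. Choose $m$ so large that
\[
(m|V|+2)^C\,(s-1)^m<s^m.
\]
Let $(a_{u,j})$ witness that $\phi$ exhibits $\Pi^m$. Let $A$ contain these parameters, with $2\leq|A|\leq m|V|+2$, and take the corresponding set $F$. For $e\in F$ and $j<m$, put
\[
\cC_{e,j}=\bigl\{X\in\cC:\{\psi(z;e(a_{u,j})):u\in X\}\text{ is consistent}\bigr\}.
\]
By the direction $\Rightarrow$ of Definition~\ref{cover}, we have $\cC^m=\bigcup_{e\in F}\prod_{j<m}\cC_{e,j}$. If every $\cC_{e,j}$ were a proper subset of $\cC$, we would get $s^m\leq|F|(s-1)^m$, against the choice of $m$. So $\cC_{e,j}=\cC$ for some $e$ and $j$.

By the direction $\Leftarrow$, the set $\{\psi(z;e(a_{u,j})):u\in X\}$ is inconsistent for each $X\in\cI$. Thus $\psi$ exhibits $\Pi$, and $\psi$ does not depend on $\Pi$.
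\end{proof}

\subsection{Finitary CHIPS transfer}

Let $T$ have a main sort $K$, and let $D$ be a reduct of the structure on the remaining sorts. In the two conditions below, $z$ and $w$ are tuples of variables of $D$.

\begin{itemize}
\item[(SE)] For every formula $\phi(z;y)$ of $T$ there is a formula $\psi(z;w)$ of $D$ such that each instance of $\phi$ is equivalent to an instance of $\psi$.
\item[(Im)$_{\mathrm f}$] For every formula $\phi(x;y)$ with $x$ a single variable of sort $K$, there is a formula $\beta(x;y,z)$ with the following property. For each $b\in K$ and each non-empty finite set $A$ of $y$-tuples, there are $a_0\in A$ and $c$ in $D$ such that $\beta(b;a_0,c)$ holds and $\beta(x;a_0,c)$ decides $\phi(x;a)$ for every $a\in A$.
\end{itemize}

Condition (Im)$_{\mathrm f}$ says that the type of $b$ becomes very simple once the right elements of $D$ are added to the base. It is a version, relative to $D$, of the strong honest definitions of Chernikov and Simon \cite{CS}.

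\begin{prop}\label{chips}
If $T$ satisfies {\rm(SE)} and {\rm(Im)$_{\mathrm f}$}, then it is covered by the theory of $D$.
\end{prop}

\begin{proof}
We verify Definition~\ref{cover} for $\phi(x;y)$ by induction on the number of variables of sort $K$ in $x$. If there are none, (SE) applies, and one map $e$ suffices.

Otherwise write $x=(x_1,x')$ with $x_1$ of sort $K$. Apply (Im)$_{\mathrm f}$ to $\phi$, treating $(x',y)$ as the parameter, to get $\beta(x_1;x',y_0,z)$. Let $\phi'(x',z;y,y_0)$ be
\[
\exists x_1\,\beta(x_1;x',y_0,z)\;\wedge\;\forall x_1\bigl(\beta(x_1;x',y_0,z)\rightarrow\phi(x_1,x';y)\bigr).
\]
For non-empty $Y\subseteq A$, we claim that $\{\phi(x;a):a\in Y\}$ is consistent iff $\{\phi'(x',z;a,a_0):a\in Y\}$ is consistent for some $a_0\in A$. If $(b_1,b')$ realizes the first set, apply (Im)$_{\mathrm f}$ to $b_1$ and $\{(b',a):a\in Y\}$. If $(b',c)$ realizes the second set, any $b_1$ satisfying $\beta(x_1;b',a_0,c)$ gives a realization $(b_1,b')$ of the first.

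Now apply the induction hypothesis to $\phi'$ and to each of the sets $A\times\{a_0\}$. The exponent $C$ increases by one.
\end{proof}

\subsection{Henselian valued fields}

Let $K$ be henselian of residue characteristic $0$, with an angular component map $\ac$. Write $\rv(b)=(v(b),\ac(b))$. Thus $\rv(b)=\rv(b')$ iff $b=b'$ or $v(b-b')>v(b)$. Let $D$ be the disjoint union of the pure field $k$ and the pure ordered group $\Gamma$, with $\infty$ added.

By Pas's theorem \cite{Pas}, every formula in variables $x$ from $K$ and $z$ from $D$ is equivalent to one of the form
\begin{equation}\label{pas}
\theta\bigl(\rv(g_1(x)),\dots,\rv(g_m(x)),z\bigr),
\end{equation}
where $\theta$ is a formula of $D$ and the $g_i$ are polynomials over $\mathbb Z$. This gives (SE). For (Im)$_{\mathrm f}$ we need two standard observations, see \cite{Fle,CHR}. We include their short proofs.

\begin{lem}\label{prep}
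Let $g\in K[X]$, and let $S\subseteq K$ contain all roots in $K$ of the non-zero polynomials among $g,g',g'',\dots$. If $\rv(b-c)=\rv(b'-c)$ for all $c\in S$, then $\rv(g(b))=\rv(g(b'))$.
\end{lem}

\begin{proof}
We may assume that $g\neq0$ and $b\neq b'$. Then $v(b-b')>v(b-c)$ for all $c\in S$. Let $h$ be a scalar multiple of $g(b+(b'-b)X)$ with integral coefficients and non-zero reduction.

Suppose the reduction has degree $d\geq1$. Then the reduction of $h^{(d-1)}$ has degree $1$, so $h^{(d-1)}$ has an integral root by henselianity. This gives $c\in S$ with $v(b-c)\geq v(b-b')$, a contradiction. So the reduction is a non-zero constant, and $\rv(h(0))=\rv(h(1))$.
\end{proof}

\begin{lem}\label{select}
Let $S(y)\subseteq K$ be a definable family of sets of size at most $N$. There is a definable partial function $c(y,z)$, with $z$ in $D$, such that every element of $S(a)$ has the form $c(a,d)$.
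\end{lem}

\begin{proof}
Let $S$ be a finite set with at least two elements, and let $\mu$ be its mean. The elements $c-\mu$, for $c\in S$, are not all zero and their sum is zero. As the residue characteristic is $0$, they do not all have the same image under $\rv$. So, for $c\in S$, the set $\{c'\in S:\rv(c'-\mu)=\rv(c-\mu)\}$ is a proper subset of $S$ containing $c$. It is uniformly definable from $S$ and $\rv(c-\mu)$. After at most $N$ such steps we reach $\{c\}$.
\end{proof}

\begin{prop}\label{fieldcover}
A henselian valued field of residue characteristic $0$ is covered by its residue field.
\end{prop}

\begin{proof}
An $\aleph_1$-saturated valued field admits an angular component map, so we may work in the setting above.

We first check (Im)$_{\mathrm f}$. Write $\phi(x;y)$ in the form \eqref{pas}. Let $S(a)$ consist of $0$ and the roots in $K$ of all non-zero $X$-derivatives, of order $\geq0$, of the polynomials $g_i(X,a)$. This is a definable family of sets of bounded size. Take $c(y,z)$ from Lemma~\ref{select}, and let $\beta(x;y,z,z')$ say that $\rv(x-c(y,z))=z'$.

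Given $b$ and $A$, choose $a_0\in A$ and $c_0\in S(a_0)$ with $v(b-c_0)$ as large as possible. The set
\[
B=\{b':\rv(b'-c_0)=\rv(b-c_0)\}
\]
contains $b$ and is defined by an instance of $\beta$ over $a_0$ and $D$. Let $b'\in B\setminus\{b\}$, $a\in A$ and $c\in S(a)$. Then $v(b'-b)>v(b-c_0)\geq v(b-c)$, so $\rv(b'-c)=\rv(b-c)$. By Lemma~\ref{prep}, $\phi(x;a)$ is constant on $B$. So (Im)$_{\mathrm f}$ holds, and $K$ is covered by $D$ by Proposition~\ref{chips}.

It remains to cover $D$ by $k$. A formula of $D$ is equivalent to a finite disjunction
\[
\bigvee_{i<s}\psi_i(z;y)\wedge\chi_i(\zeta;y),
\]
with $\psi_i$ a formula of $k$ and $\chi_i$ a formula of $\Gamma$. Ordered abelian groups are NIP \cite{GS}. By the Sauer--Shelah lemma, as $\zeta$ varies, the formulas $\chi_i(\zeta;a)$, for $i<s$ and $a\in A$, take at most $|A|^C$ combinations of truth values, for some fixed $C$. Each combination that occurs turns the instance at $a$ into a disjunction of some of the $\psi_i(z;a)$. This is a cover by $k$.
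\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
If $k$ has $\cF$, the same formula shows that $(K,v)$ has $\cF$. The converse follows from Proposition~\ref{fieldcover} and Lemma~\ref{count}.
\end{proof}

\section{A comb in a valued field}\label{sec-fields}

We need a form of TP2 in which rows and columns are named by separate parameters.

\begin{dfn}\label{split}
A \emph{split array} in an infinite field $k$ consists of a formula $\psi(z;r,w)$, with $r$ a single variable, and tuples $(e_j)_{j<\omega}$ from $k$ such that:
\begin{enumerate}
\item for all $r\in k$ and $j\neq j'$, the formula $\psi(z;r,e_j)\wedge\psi(z;r,e_{j'})$ is inconsistent;
\item for all distinct $r_0,\dots,r_m\in k$ and all $j_0,\dots,j_m$, the formula $\bigwedge_{i\leq m}\psi(z;r_i,e_{j_i})$ is consistent.
\end{enumerate}
\end{dfn}

\begin{prop}\label{comb}
A non-trivially valued field whose residue field has a split array has CTP, with $l=2$.
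\end{prop}

\begin{proof}
Reindex the $e_j$ injectively as $(e_\sigma)_{\sigma\in2^{<\omega}}$. Fix $t\neq0$ with $v(t)>0$, and units $u_0,u_1,\dots$ with pairwise distinct residues. For $\sigma\in2^{<\omega}$, put
\[
c_\sigma=\sum_{i<|\sigma|}\sigma(i)\,t^{2i+1},\qquad
d_\sigma=\sum_{i<|\sigma|}\sigma(i)\,u_{2i+1}t^{2i+1},\qquad
\gamma_\sigma=2|\sigma|\,v(t).
\]
Let $\phi_\sigma(x_1,x_2,z)$ be the formula
\[
v(x_1-c_\sigma)=v(x_2-d_\sigma)\leq\gamma_\sigma\;\wedge\;\psi\Bigl(z;\res\frac{x_2-d_\sigma}{x_1-c_\sigma},e_\sigma\Bigr).
\]
These are instances of a single formula.

\emph{Comparable nodes are inconsistent.} Let $\sigma\lhd\tau$ and suppose that $(x_1,x_2,z)$ satisfies $\phi_\sigma$. We have
\[
v(c_\tau-c_\sigma)>\gamma_\sigma\geq v(x_1-c_\sigma),
\]
so $(x_1-c_\tau)/(x_1-c_\sigma)$ is a unit with residue $1$. The same is true of $(x_2-d_\tau)/(x_2-d_\sigma)$. Hence the same element $r\in k$ is substituted in $\psi$ in $\phi_\sigma$ and in $\phi_\tau$. By Definition~\ref{split}(1), $\phi_\tau$ fails.

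\emph{Right-combs are consistent.} It is enough to consider a finite right-comb $X$. Let $\tau$ be its lexicographically last element, and put
\[
x_1=c_\tau+t^{2|\tau|},\qquad x_2=d_\tau+u_{2|\tau|}t^{2|\tau|}.
\]
Let $n(\tau)=2|\tau|$, and let $n(\sigma)=2|\sigma\sqcap\tau|+1$ for the other $\sigma\in X$. These integers are pairwise distinct, since $X$ is a right-comb. As $X$ is an antichain, $n(\sigma)<2\min(|\sigma|,|\tau|)$ for $\sigma\neq\tau$.

So for every $\sigma\in X$, the elements $x_1-c_\sigma$ and $x_2-d_\sigma$ are equal to $t^{n(\sigma)}$ and $u_{n(\sigma)}t^{n(\sigma)}$, up to terms of larger valuation. Both have valuation $n(\sigma)v(t)\leq\gamma_\sigma$, and their quotient has residue $\res u_{n(\sigma)}$. These residues are pairwise distinct. Definition~\ref{split}(2) provides $z$ such that $(x_1,x_2,z)$ satisfies $\phi_\sigma$ for all $\sigma\in X$.
\end{proof}

The next lemma is a variant of the arguments by which Duret \cite{Dur} and Chatzidakis \cite{Cha} found combinatorial complexity in PAC fields.

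\begin{lem}\label{pac}
An unbounded PAC field $k$ of characteristic $0$ has a split array.
\end{lem}

\begin{proof}
For some $n\geq2$ there are extensions $L_j$, $j<\omega$, of degree $n$ that are pairwise non-isomorphic over $k$. For $z\in k^n$, let $g_z$ be the monic polynomial of degree $n$ with coefficients $z$. Choose $e_j$ with $k[X]/(g_{e_j})\cong L_j$. Let $\psi(z;r,w)$ say that the $k$-algebras $k[X]/(g_z+r)$ and $k[X]/(g_w)$ are isomorphic. Condition (1) is clear.

For (2), take distinct $r_0,\dots,r_m$ and any $j_0,\dots,j_m$. View each $L_{j_i}$ as affine $n$-space over $k$. Let $W$ be the variety of tuples $(z,\theta_0,\dots,\theta_m)$, with $\theta_i$ in $L_{j_i}$, such that for each $i$ the characteristic polynomial of $\theta_i$ equals $g_z+r_i$ and has non-zero discriminant. At a $k$-point of $W$, the element $\theta_i$ generates $L_{j_i}$ and has minimal polynomial $g_z+r_i$. So it suffices to show that $W$ is absolutely irreducible.

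Over the algebraic closure, $\theta_i$ becomes an ordered list of the roots of $g_z+r_i$. Thus $W$ becomes an \'etale $S_n^{m+1}$-torsor over a non-empty open subset of affine $n$-space, and we must show that its monodromy group is all of $S_n^{m+1}$. This torsor is defined over $\mathbb Q(r_0,\dots,r_m)$, so we may work over $\mathbb C$.

Let $g=X^n-n\lambda^{n-1}X$ with $\lambda\neq0$. Its critical points are simple, and its critical values are the numbers $(1-n)\lambda^n\zeta$ with $\zeta^{n-1}=1$. Choose $\lambda$ so that the numbers
\[
s_{i,\zeta}=(1-n)\lambda^n\zeta+r_i
\]
are pairwise distinct. Restrict the torsor to the line of polynomials $g-s$, $s\in\mathbb C$, with the points $s_{i,\zeta}$ removed. Its fundamental group is generated by loops around these points. A loop around $s_{i,\zeta}$ acts as a transposition on the roots of $g-s+r_i$, and trivially on the roots of $g-s+r_{i'}$ for $i'\neq i$. For fixed $i$, these transpositions generate a transitive group, because the curve $g(X)+r_i=s$ is irreducible. A transitive group generated by transpositions is $S_n$. So the monodromy group contains every factor of $S_n^{m+1}$.
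\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k$ is unbounded, then $(K,v)$ has CTP by Lemma~\ref{pac} and Proposition~\ref{comb}.

(1) An $\omega$-free field is unbounded, so $(K,v)$ has CTP. By Fact~\ref{known}, $k$ is NSOP1 and hence NATP. By Theorem~\ref{transfer}, $(K,v)$ is NATP.

(2) If $k$ is bounded, then it is simple, so $(K,v)$ is NTP2 by Theorem~\ref{transfer}. By Fact~\ref{known}, NTP2 implies NBTP, which implies New Kim's Lemma, which implies NCTP. Finally, NCTP implies that $k$ is bounded, by the first line of the proof.
\end{proof}

\begin{cor}
If $k$ is an $\omega$-free PAC field of characteristic $0$, then the pure field $k((t))$ is NATP, has CTP, and fails New Kim's Lemma.
\end{cor}

\begin{proof}
The valuation ring is the set of $x$ such that $1+tx^2$ is a square. So the pure field and the valued field exhibit the same patterns. Apply Theorem~\ref{main}(1) and Fact~\ref{known}(3).
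\end{proof}

\begin{cor}
A henselian non-trivially valued field of residue characteristic $0$ is NBTP iff its residue field is NTP2.
\end{cor}

\begin{proof}
The value group gives the strict order property. By Proposition~\ref{btp}, the field is NBTP iff it is NTP2. Now apply Theorem~\ref{transfer}.
\end{proof}

\section{Kim-forking without Kim-dividing}\label{sec-kim}

\subsection{A tree with a generic function}

A \emph{meet-tree} is a meet-semilattice in which the predecessors of each node form a chain. In a meet-tree,
\begin{equation}\label{star}
\text{if }p\leq p'\text{ and }p\not\leq x,\text{ then }x\sqcap p'=x\sqcap p.
\end{equation}
Indeed, $x\sqcap p'$ is comparable with $p$ and cannot be $\geq p$.

There are two basic ways to extend a finite meet-tree: insert a new node immediately below a given node, or attach a new leaf to a given node. Adjoining one generator to a non-empty finite meet-tree $B$ amounts to doing nothing, or one of these steps, or an insertion followed by attaching a leaf to the inserted node. So it adds at most two nodes, and the generator has at most $4|B|$ possible quantifier-free types over $B$. Each basic step can be repeated, with a new node, in any finite meet-tree containing $B$. Hence finite meet-trees have strong amalgamation.

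Consider finite structures with three sorts $P,X,E$, where $P$ is a meet-tree and $f\colon P\times X\to E$ is a function. They form a Fra\"iss\'e class: amalgamate each sort without identifications, and define $f$ arbitrarily on the new pairs, enlarging $E$ if necessary. The class is uniformly locally finite. So the theory $T_\sqcap$ of its limit is $\omega$-categorical and has quantifier elimination. Its tree is dense and has no maximal node.

Let $T_f$ be the reduct of $T_\sqcap$ obtained by forgetting the tree structure. It satisfies the following axioms:
\begin{itemize}
\item $E$ is infinite;
\item for distinct $p_1,\dots,p_n\in P$ and any $e_1,\dots,e_n\in E$, there are infinitely many $\xi\in X$ with $f(p_i,\xi)=e_i$ for all $i$;
\item the same holds with the roles of $P$ and $X$ exchanged.
\end{itemize}
These axioms are complete, by back-and-forth between finite substructures.

\begin{lem}\label{tf}
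The theory $T_f$ is NATP.
\end{lem}

\begin{proof}
Let $k$ be an $\omega$-free PAC field of characteristic $0$. Put $P=X=k$ and $E=k^\times/(k^\times)^2$, which is infinite. Let $f(p,\xi)$ be the class of $p+\xi$, or the trivial class if $p+\xi=0$.

For distinct $p_i\in k$ and any $e_i\in k^\times$, the curve given by $y_i^2=e_i(p_i+\xi)$, $i\leq n$, is absolutely irreducible, because the $p_i+\xi$ are independent modulo squares in $k^{\mathrm{alg}}(\xi)^\times$. It therefore has infinitely many $k$-points, and the axioms hold. So $T_f$ is interpretable in $k$, which is NATP by Fact~\ref{known}.
\end{proof}

\begin{prop}\label{natp}
The theory $T_\sqcap$ is covered by $T_f$. In particular it is NATP.
\end{prop}

\begin{proof}
Let $\phi(x;y)$ be quantifier-free, and write $x=(x_P,x_X,x_E)$ according to sorts. We may assume that $y$ contains a variable of sort $P$. The atomic subformulas of $\phi$ are tree relations between $P$-terms (equality included), equalities between $X$-variables, and equalities between $E$-terms. An $E$-term is either a variable or $f(t,\xi)$, with $t$ a $P$-term and $\xi$ a variable.

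Given $A$, let $B$ be the meet-tree generated by the $P$-coordinates of its elements. Then $|B|\leq2|y||A|$. So the number of quantifier-free tree types $\pi(x_P)$ over $B$ is bounded by a polynomial in $|A|$ that depends only on $\phi$. Each $\pi$ describes a meet-tree
\[
B_\pi=B\cup\{u_1,\dots,u_h\},\qquad h\leq2|x|.
\]
For $a\in A$, the type $\pi$ decides all tree relations in $\phi(x;a)$. It also identifies each $P$-term of $\phi(x;a)$ with a node of $B$ or with some $u_j$. Substituting, we get a formula $\psi_{\pi,a}(u_1,\dots,u_h,x_X,x_E)$ of $T_f$ with parameters, in which the $u_j$ are variables that occur only as arguments of $f$. Up to the choice of parameters, only finitely many formulas arise.

Let $Y\subseteq A$. A realization of $\{\phi(x;a):a\in Y\}$ gives a realization of $\{\psi_{\pi,a}:a\in Y\}$, where $\pi$ is the tree type of its $P$-part.

Conversely, let $(u'_1,\dots,u'_h,b_X,b_E)$ realize $\{\psi_{\pi,a}:a\in Y\}$. Let $S$ be the finite substructure generated by $A$, $b_X$, $b_E$ and the values $f(u'_j,\xi)$, where $\xi$ runs over the $X$-coordinates of $A$ and $b_X$. Its tree is $B$. Extend $S$ by replacing $B$ with $B_\pi$ and setting $f(u_j,\xi)=f(u'_j,\xi)$. This extension embeds over $S$ in the monster model, and its image contains a realization of $\{\phi(x;a):a\in Y\}$.

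So $T_\sqcap$ is covered by $T_f$. It is NATP by Lemmas~\ref{count} and~\ref{tf}.
\end{proof}

\subsection{Two formulas with no common witness}

Consider the formulas
\[
\chi(x_1,x_2;\sigma,e):\ \sigma\leq x_1,\qquad\qquad
\phi(x_1,x_2;\sigma,e):\ \sigma\not\leq x_1\,\wedge\,f(x_1\sqcap\sigma,x_2)=e.
\]
Let $M\models T_\sqcap$ be countable. Fix $e_*\in E(M)$ and a maximal chain $\Lambda$ of $P(M)$, which has no greatest element. In the monster model, let $U$ be the set of nodes above all of $\Lambda$, and let $L$ be the set of nodes below some element of $\Lambda$. The set $U$ is non-empty, closed upwards, closed under meets, and disjoint from $M$.

If $w\in U$ and $p\in P(M)$, then $w\sqcap p=m\sqcap p$ for all large enough $m\in\Lambda$, by \eqref{star} and the maximality of $\Lambda$. So $P(M)\cup\{w\}$ is closed under meets, and the tree type of $w$ over $M$ does not depend on $w\in U$. By quantifier elimination, the conditions
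\[
\sigma\in U,\qquad f(\sigma,\xi)=e_*\ \text{ for all }\xi\in X(M),\qquad e\notin E(M)
\]
determine a complete type over $M$. Let $b=(\sigma,e)$ realize it.

\begin{lem}\label{both}
Both $\phi(x;b)$ and $\chi(x;b)$ Kim-divide over $M$.
\end{lem}

\begin{proof}
Extend the monster model by a new node $u$ placed above $L$ and below $U$, a new leaf $u^+$ attached to $u$, and a new element $e'$ of sort $E$. For an old node $w\notin L\cup U$, the meet $u\sqcap w$ is $m\sqcap w$ for large $m\in\Lambda$. Let $f(u,\cdot)$ and $f(u^+,\cdot)$ be constantly $e_*$.

By quantifier elimination, $(u,e')$ and $(u^+,e')$ define global types $q_1$ and $q_2$. Both extend $\tp(b/M)$. Both are $M$-invariant, since $L$, $U$ and $e_*$ are.

In a Morley sequence of $q_1$, the nodes form a chain and the $E$-coordinates are distinct. By \eqref{star}, the corresponding instances of $\phi$ are pairwise inconsistent. In a Morley sequence of $q_2$, the nodes are pairwise incomparable. So the corresponding instances of $\chi$ are pairwise inconsistent.
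\end{proof}

\begin{lem}\label{neither}
There is no global $M$-invariant type $q\supseteq\tp(b/M)$ along which both $\phi(x;b)$ and $\chi(x;b)$ divide.
\end{lem}

\begin{proof}
Let $w\in U$. There is $w'\in U$ incomparable with $w$ such that $f(w',\xi)=f(w,\xi)$ for all $\xi\in X(M)$. To get it, insert a node between $\Lambda$ and $w$ in the structure generated by $M$ and $w$, and attach a leaf to this node. Then $w'\equiv_Mw$, and no node lies above both $w$ and $w'$. By invariance, $q$ says that its node is not $\geq w$.

Let $(\sigma_n,e_n)_{n<\omega}$ be a Morley sequence of $q$ over $M$. If $\sigma_0$ and $\sigma_1$ are comparable, then the $\sigma_n$ form a chain by indiscernibility, and the instances of $\chi$ are consistent.

Otherwise the $\sigma_n$ are pairwise incomparable. Put $\mu_n=\sigma_0\sqcap\dots\sqcap\sigma_n\in U$. By the first paragraph, $\mu_n\not\leq\sigma_{n+1}$. So \eqref{star} gives
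\[
\sigma_{n+1}\sqcap\sigma_0=\sigma_{n+1}\sqcap\mu_n=\mu_{n+1}<\mu_n.
\]
By density, choose $x_1$ with $\mu_1<x_1<\sigma_0$. No $\sigma_n$ is $\leq x_1$. Moreover $x_1\sqcap\sigma_0=x_1$, and $x_1\sqcap\sigma_n=\mu_n$ for $n\geq1$. These nodes are pairwise distinct. By the axioms of $T_f$ and saturation, there is $x_2$ with $f(x_1\sqcap\sigma_n,x_2)=e_n$ for all $n$. So the instances of $\phi$ are consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kim}]
The theory $T_\sqcap$ is $\omega$-categorical, and it is NATP by Proposition~\ref{natp}. The formula $\phi(x;b)\vee\chi(x;b)$ Kim-forks over $M$ by Lemma~\ref{both}. If it divided along an invariant type, so would both disjuncts, contradicting Lemma~\ref{neither}. So it does not Kim-divide over $M$.
\end{proof}

Lemmas~\ref{both} and~\ref{neither} also show that no invariant extension of $\tp(b/M)$ witnesses all instances of Kim-dividing. This answers the second part of Question~\ref{q2}.

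Of Question~\ref{q1}, one implication is left: whether NCTP implies New Kim's Lemma. Valued fields with PAC residue field of characteristic $0$ cannot separate these two properties when they are henselian, by Theorem~\ref{main}(2), so a counterexample would have to come from elsewhere.

\begin{thebibliography}{99}

\bibitem{AK} J.~Ahn and J.~Kim, \emph{SOP$_1$, SOP$_2$, and antichain tree property}, Ann. Pure Appl. Logic 175 (2024).

\bibitem{AKL} J.~Ahn, J.~Kim and J.~Lee, \emph{On the antichain tree property}, J. Math. Log. 23 (2023).

\bibitem{AKLL} J.~Ahn, J.~Kim, H.~Lee and J.~Lee, \emph{Preservation of NATP}, arXiv preprint.

\bibitem{Boi} B.~Boissonneau, \emph{NIP$_n$ CHIPS}, arXiv preprint, 2024.

\bibitem{Cha} Z.~Chatzidakis, \emph{Simplicity and independence for pseudo-algebraically closed fields}, in: Models and Computability, Cambridge University Press, 1999.

\bibitem{CP} Z.~Chatzidakis and A.~Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998).

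\bibitem{Che} A.~Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014).

\bibitem{CH} A.~Chernikov and M.~Hils, \emph{Valued difference fields and NTP$_2$}, Israel J. Math. 204 (2014).

\bibitem{CJ} A.~Chernikov and C.~Jiang, \emph{Fractional Helly property and combinatorics of forking in NTP$_2$ theories}, arXiv:2605.18123.

\bibitem{CR} A.~Chernikov and N.~Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. 16 (2016).

\bibitem{CS} A.~Chernikov and P.~Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Chini} L.~Chini, \emph{Model theory of generic vector space endomorphisms IV: preservation of NATP}, arXiv:2607.19564.

\bibitem{CHR} R.~Cluckers, I.~Halupczok and S.~Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi 10 (2022).

\bibitem{Dur} J.-L.~Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, Lecture Notes in Math. 834, Springer, 1980.

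\bibitem{Fle} J.~Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symb. Log. 76 (2011).

\bibitem{GS} Y.~Gurevich and P.~H.~Schmitt, \emph{The theory of ordered abelian groups does not have the independence property}, Trans. Amer. Math. Soc. 284 (1984).

\bibitem{Han} J.~E.~Hanson, \emph{Bi-invariant types, reliably invariant types, and the comb tree property}, arXiv preprint, 2023.

\bibitem{JS} F.~Jahnke and P.~Simon, \emph{NIP henselian valued fields}, Arch. Math. Logic 59 (2020).

\bibitem{Jar} M.~Jarden, \emph{Algebraic Patching}, Springer, 2011.

\bibitem{KaR} I.~Kaplan and N.~Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. 22 (2020).

\bibitem{KL} J.~Kim and H.~Lee, \emph{Some remarks on Kim-dividing in NATP theories}, arXiv preprint.

\bibitem{KR} A.~Kruckman and N.~Ramsey, \emph{A New Kim's Lemma}, Model Theory 3 (2024).

\bibitem{Mut} S.~Mutchnik, \emph{On NSOP$_2$ theories}, arXiv preprint, 2022.

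\bibitem{Pas} J.~Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. 399 (1989).

\end{thebibliography}

\end{document}
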